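\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks, citecolor=magenta, linkcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{M}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{Positivity of Kapranov degrees by colliding two points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapranov degrees are the intersection numbers of $\psi$-classes pulled back along forgetful maps between moduli spaces of stable rational curves.
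Brakensiek, Eur, Larson, and Li showed that their positivity is decided by a Hall-type condition, using matroid theory and the GM-MDS theorem.
We prove their theorem by one induction on the number of marked points, in which two of the points collide.
The two points are found by the pigeonhole principle.
The argument involves no matroids, matrices, or codes, and no reduction to cross-ratios.
\end{abstract}

\maketitle

\section{Introduction}

Stable rational curves marked by a finite set $S$, with $|S|\geq 3$, are parametrized by a smooth projective variety $\Mbar_{0,S}$ of dimension $|S|-3$.
An inclusion $S\subseteq N$ gives a surjective forgetful map $f_S\colon \Mbar_{0,N}\to\Mbar_{0,S}$, and these maps are compatible with composition \cite{Knudsen}.
Each $i\in S$ has a cotangent class $\psi_i$ on $\Mbar_{0,S}$.
This class is big and nef, as it is the pullback of the hyperplane class along a birational morphism $\Mbar_{0,S}\to\PP^{|S|-3}$ \cite{Kapranov}.
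We abbreviate $\{1,\dotsc,n\}$ to $[n]$ and $\Mbar_{0,[n]}$ to $\Mbar_{0,n}$.

\begin{definition}[\cite{BELL}]
Let $S_1,\dotsc,S_{n-3}$ be subsets of $[n]$ of size at least $3$, not necessarily distinct, and let $i_j\in S_j$.
Their \emph{Kapranov degree} is
\[
\int_{\Mbar_{0,n}} X_{S_1,i_1}\dotsm X_{S_{n-3},i_{n-3}}, \qquad\text{where } X_{S,i}\coloneqq f_S^*\psi_i .
\]
\end{definition}

Our purpose is to give a short proof of the following theorem of Brakensiek, Eur, Larson, and Li \cite[Theorem A]{BELL}.

\begin{maintheorem}\label{thm:main}
The Kapranov degree of $(S_1,i_1),\dotsc,(S_{n-3},i_{n-3})$ is positive exactly when
\begin{equation}\label{eq:C}\tag{Cerberus}
\Big|\bigcup_{j\in J}S_j\Big|\geq |J|+3 \quad\text{for every nonempty } J\subseteq[n-3].
\end{equation}
\end{maintheorem}

Theorem~\ref{thm:main} settles a question of Silversmith \cite[Question 4.2]{Silversmith}.
Through \cite{GGS}, it implies Laman's theorem on rigid graphs in the plane \cite[Corollary 2.9]{BELL}.
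The earlier arguments known to us are the following.
\begin{enumerate}[label=(\roman*)]
\item Castravet and Tevelev \cite[Theorem 3.2]{CT} treated the case in which all the $i_j$ are equal.

\item Jord\'an and Kaszanitzky \cite[Theorem 3.3]{JK} treated the case of \emph{cross-ratio degrees}, in which all the $S_j$ have size $4$.
They establish an inductive construction of the $4$-uniform hypergraphs satisfying \eqref{eq:C}, and use it to find the rank of a rigidity matrix.

\item Bruno and Mella \cite[Theorem 4]{BM} stated the criterion in terms of the surjectivity of products of forgetful maps.
A gap in their argument is pointed out in \cite[Remark 1.4]{BELL}.

\item The proof in \cite{BELL} has two stages.
The first passes to cross-ratio degrees, by means of the Hall--Rado theorem and the classification of the flats of the third Dilworth truncation of a boolean matroid.
The second computes the Jacobian of the cross-ratios and obtains its rank from the GM-MDS theorem of Lovett \cite{Lovett} and Yildiz--Hassibi \cite{YH}.
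\end{enumerate}
For a recent conjectural extension to higher-dimensional projective spaces, see \cite{FNS}.

\medskip
The necessity of \eqref{eq:C} is the usual dimension count.
If $U=\bigcup_{j\in J}S_j$ has fewer than $|J|+3$ elements, then $\prod_{j\in J}X_{S_j,i_j}$ comes from a class of codimension $|J|>\dim\Mbar_{0,U}$ on $\Mbar_{0,U}$, so it vanishes.

For sufficiency, we trade one factor $X_{S_k,i_k}$ for the boundary divisor on which two points $a,b\in S_k$ collide.
This divisor is a copy of $\Mbar_{0,n-1}$, so induction applies provided that the remaining sets satisfy \eqref{eq:C} once $a$ and $b$ are identified.
The only obstructions are the unions for which \eqref{eq:C} is an equality.
In Section~\ref{sec:reductions}, we justify the trade, and we show that the $S_j$ inside such a union may be \emph{enlarged} to the whole union.
In Section~\ref{sec:positivity}, we show that after these enlargements a count locates $a$ and $b$.
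Besides the basic properties of $\Mbar_{0,S}$, we quote only the textbook facts on nef and big divisors stated before Lemma~\ref{lem:exchange}.

\begin{remark}
Each of the two moves has precedents.
For cross-ratio degrees, a collision is one term of the recursion in \cite{GGS,Goldner} and \cite[Theorem B]{BELL}.
Merging a vertex of degree at most three into a neighbor, while deleting one hyperedge, is the inverse of the extension operation of \cite{JK}, which is the closest antecedent of our argument.\footnote{The method of \cite{JK} is described from memory. No result of that paper is used here.}
Handling the equality cases of a Hall-type condition by induction goes back to \cite{HV}, and such subfamilies are consolidated into one set in \cite[Section 2]{BM} and in the proofs of the GM-MDS theorem.
Our contribution is to combine the two moves for sets of arbitrary size, with arbitrary big and nef classes in place of the $\psi_i$.
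Then no structure theorem for hypergraphs and no rank computation is needed.
\end{remark}

\subsection*{A note on the ground field}
We work over $\CC$ and use cohomology.
Over any algebraically closed field, the proof can be read in the Chow ring, because the degree map identifies $A_0(\Mbar_{0,S})$ with $\ZZ$ \cite{Keel}.

\section{Two reductions}\label{sec:reductions}

This section contains the geometric part of the proof.
We first remove the $i_j$ from the problem, and then treat enlargements (Lemma~\ref{lem:enlarge}) and collisions (Lemma~\ref{lem:collide}).

\medskip
Let $N$ be a set of size $n\geq3$.
A \emph{system} on $N$ is a list $S_1,\dotsc,S_{n-3}$ of subsets of $N$, each of size at least $4$.
The $S_j$ are its \emph{members}, and they are always counted with repetition.

We need two facts about a smooth projective variety of dimension $d$.
First, a product of $d-1$ nef classes has nonnegative degree on every effective divisor \cite[Example 1.4.16]{Lazarsfeld}.
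Second, if $L$ is big and $E$ is any divisor class, then $mL-E$ is effective for some integer $m>0$.
This is Kodaira's lemma \cite[Proposition 2.2.6]{Lazarsfeld}, applied to the positive part of a divisor representing $E$.

\begin{lemma}\label{lem:exchange}
Given a system on $N$, let $L_j$ be a big and nef class on $\Mbar_{0,S_j}$ for each $j$.
For any index $k$ and any divisor class $E$ on $\Mbar_{0,S_k}$,
\[
\int_{\Mbar_{0,N}} f_{S_k}^*E\cdot\prod_{j\neq k}f_{S_j}^*L_j>0
\quad\text{implies}\quad
\int_{\Mbar_{0,N}} \prod_{j}f_{S_j}^*L_j>0 .
\]
\end{lemma}

\begin{proof}
Take $m>0$ with $mL_k-E$ effective.
Its pullback along the surjection $f_{S_k}$ is effective, and so has nonnegative intersection with the product of the nef classes $f_{S_j}^*L_j$, $j\neq k$.
Hence $m$ times the second integral is at least the first.
\end{proof}

Changing the $L_j$ one at a time, we see that if $\int\prod_j f_{S_j}^*L_j$ is positive for one choice of big and nef classes $L_j$, then it is positive for every choice.
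In that case we call the system \emph{positive}.
The choice $L_j=\psi_{i_j}$ gives the Kapranov degree, while the proofs below use ample $L_j$.

\medskip
For $U\subseteq N$, let $e(U)$ be the number of members contained in $U$.
We call $U$ \emph{tight} if
\[
4\leq |U|<n \quad\text{and}\quad e(U)=|U|-3 .
\]
The members contained in a tight set $U$ form a system on $U$.

\begin{lemma}[Enlargement]\label{lem:enlarge}
Suppose that the members contained in a tight set $U$ form a positive system on $U$.
Replacing each of them by $U$ does not change whether the system on $N$ is positive.
\end{lemma}

\begin{proof}
Choose ample classes $L_j$ on $\Mbar_{0,S_j}$ and $L$ on $\Mbar_{0,U}$.
For $S_j\subseteq U$, let $g_j\colon\Mbar_{0,U}\to\Mbar_{0,S_j}$ be the forgetful map.
The classes $\prod_{j\,:\,S_j\subseteq U}g_j^*L_j$ and $L^{|U|-3}$ lie in the top cohomology of $\Mbar_{0,U}$ and both have positive degree, so each is a positive rational multiple of the other.
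Pull this relation back along $f_U$ and multiply by the remaining $f_{S_j}^*L_j$.
\end{proof}

\begin{lemma}[Collision]\label{lem:collide}
Given a system on $N$, let $a,b$ be distinct elements of a member $S_k$.
Let $\pi\colon N\to N\setminus a$ send $a$ to $b$ and fix all other elements.
If the sets $\pi(S_j)$ with $j\neq k$ form a positive system on $N\setminus a$, then the given system is positive.
\end{lemma}

\begin{proof}
For $S\supseteq\{a,b\}$ with $|S|\geq 4$, let $\sigma_S\colon\Mbar_{0,S\setminus a}\to\Mbar_{0,S}$ be the tautological section which attaches, at the point marked $b$, a $\PP^1$ carrying the markings $a$ and $b$.
It is an isomorphism onto a boundary divisor $D_S$ \cite{Knudsen}.
For $j\neq k$, define a closed embedding $\iota_j\colon\Mbar_{0,\pi(S_j)}\to\Mbar_{0,S_j}$ as follows.
If $S_j$ contains both $a$ and $b$, it is $\sigma_{S_j}$.
Otherwise, it is the relabeling isomorphism given by the bijection $\pi\colon S_j\to\pi(S_j)$.
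The attached $\PP^1$ is contracted exactly when $a$ or $b$ is forgotten, so
\[
f_{S_j}\circ\sigma_N=\iota_j\circ g_j,
\]
where $g_j\colon\Mbar_{0,N\setminus a}\to\Mbar_{0,\pi(S_j)}$ is the forgetful map.

Choose ample classes $L_j$ on $\Mbar_{0,S_j}$.
The surjection $f_{S_k}$ maps $D_N$ into $D_{S_k}$, so $f_{S_k}^*D_{S_k}-D_N$ is effective.
Therefore
\[
\int_{\Mbar_{0,N}} f_{S_k}^*D_{S_k}\cdot\prod_{j\neq k}f_{S_j}^*L_j
\;\geq\;
\int_{\Mbar_{0,N}} D_N\cdot\prod_{j\neq k}f_{S_j}^*L_j
\;=\;
\int_{\Mbar_{0,N\setminus a}}\prod_{j\neq k}g_j^*(\iota_j^*L_j).
\]
The classes $\iota_j^*L_j$ are ample, so the last integral is positive by hypothesis.
Now apply Lemma~\ref{lem:exchange} with $E=D_{S_k}$.
\end{proof}

\section{Positivity}\label{sec:positivity}

It remains to choose the two points and to run the induction.
Applying \eqref{eq:C} to the members contained in a set $U$ gives
\begin{equation}\label{eq:sparse}
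e(U)\leq |U|-3 \quad\text{whenever } |U|\geq 3 .
\end{equation}
We call a system \emph{saturated} if every member contained in a tight set is equal to that tight set.

\begin{lemma}\label{lem:pair}
Let $n\geq4$.
A saturated system on $N$ satisfying \eqref{eq:C} has a member $S_k$ with distinct elements $a,b\in S_k$ such that no tight set different from $S_k$ contains both $a$ and $b$.
\end{lemma}

\begin{proof}
If there are no tight sets, any choice works, so assume that there are some.
By saturation, a tight set $U$ occurs exactly $|U|-3\geq1$ times as a member.
It follows, again by saturation, that no tight set contains another.

Suppose first that distinct tight sets $U$ and $V$ share at least three elements.
Then
\[
|U\cup V|-3\leq(|U|-3)+(|V|-3)\leq e(U\cup V),
\]
and \eqref{eq:sparse} forces equality throughout.
As $U\cup V$ strictly contains $U$, it is not tight, and so it is $N$.
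Thus the copies of $U$ and $V$ account for all $n-3$ members, and there are no other tight sets.
Take $S_k=U$, any $a\in U\setminus V$, and any $b\in U\setminus a$.

Suppose now that any two tight sets share at most two elements.
Let $W$ be the union of all the tight sets.
They have size at least $4$, so \eqref{eq:sparse} gives
\[
\sum_{U\text{ tight}}|U|\;\leq\;4\sum_{U\text{ tight}}(|U|-3)\;\leq\;4\,e(W)\;<\;4\,|W| .
\]
Hence some $a\in W$ lies in at most three tight sets.
Let $S_k$ be one of them.
Each of the others, of which there are at most two, contains at most one element of $S_k\setminus a$.
Since $|S_k\setminus a|\geq3$, some $b\in S_k\setminus a$ lies in none of the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was shown in the introduction.
Since \eqref{eq:C} forces $|S_j|\geq4$, it suffices to prove that every system satisfying \eqref{eq:C} is positive.
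Suppose not.
Choose a counterexample with $n=|N|$ as small as possible and, subject to this, with $\sum_j|S_j|$ as large as possible.
We have $n\geq 4$, because the empty product has degree $1$ on the point $\Mbar_{0,3}$.

The counterexample is saturated.
Indeed, the members contained in a tight set $U$ satisfy \eqref{eq:C}, so they form a positive system on $U$ by the minimality of $n$.
Enlarging them to $U$ preserves \eqref{eq:C}, and hence yields another counterexample by Lemma~\ref{lem:enlarge}.
By the maximality of $\sum_j|S_j|$, they were already equal to $U$.

Take $k,a,b$ from Lemma~\ref{lem:pair}, and let $\pi$ be as in Lemma~\ref{lem:collide}.
We claim that the sets $\pi(S_j)$ with $j\neq k$ satisfy \eqref{eq:C}.
If not, there is a nonempty $J\subseteq[n-3]\setminus k$ for which $U=\bigcup_{j\in J}S_j$ has $|\pi(U)|<|J|+3$.
Since $|U|\geq|J|+3$ and $\pi$ identifies only $a$ and $b$, this requires $a,b\in U$ and $|U|=|J|+3$.
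In particular, $4\leq|U|<n$.
By \eqref{eq:sparse}, the members contained in $U$ are then exactly those indexed by $J$.
So $U$ is a tight set containing $a$ and $b$, and it differs from $S_k$ because $k\notin J$.
This contradicts the choice of $k,a,b$, and proves the claim.

By the minimality of $n$, the sets $\pi(S_j)$ with $j\neq k$ form a positive system on $N\setminus a$.
Lemma~\ref{lem:collide} now shows that the counterexample is positive, a contradiction.
\end{proof}

To illustrate the induction, take the system $1267,\,4567,\,1235,\,1234$ on $[7]$ from \cite[Figure 2]{BELL}, for which $12345$ is tight.
Writing $a\mapsto b$ for a collision and underlining the discarded member $S_k$, one possible run is
\begin{align*}
(1267,\,4567,\,1235,\,1234)
&\xrightarrow{\text{enlarge}} (1267,\,4567,\,12345,\,\underline{12345})
\xrightarrow{3\mapsto4} (1267,\,4567,\,\underline{1245})\\
&\xrightarrow{\ 4\mapsto1\ } (\underline{1267},\,1567)
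\xrightarrow{2\mapsto1} (1567).
\end{align*}
The last system is positive, since an ample class on $\Mbar_{0,4}\simeq\PP^1$ has positive degree.

\begin{remark}
The problem of deriving Theorem~\ref{thm:main} from the boundary recursion is raised in \cite[Remark 2.8]{BELL}.
The proof above shows that one boundary divisor of the simplest kind suffices at each step, provided that we may enlarge members, exchange big and nef classes, and choose which factor to expand.
It does not give a combinatorial construction of the bipartition requested in that remark, where the factor and its splitting are prescribed.
\end{remark}

\end{document}
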